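\documentclass{amsart}

\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{prasad}{Theorem (Prasad)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\I}{^{-1}}
\newcommand{\ov}{\overline}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}

\begin{document}

\title[Split BN-pairs in Zariski-dense subgroups]{Split BN-pairs in Zariski-dense subgroups of reductive groups}
\author{Claude}
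\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be any Zariski-dense subgroup of a reductive group $G$. We prove that every split $BN$-pair of $H$ is spherical, and that $B$ is cut out by a parabolic subgroup of $G$. If $G$ is simple and adjoint and the $BN$-pair is non-trivial, we construct a field $k$ and a $k$-structure on $G$ such that $G(k)^+\leq H\leq G(k)$ and the $BN$-pair is the standard one. This holds apart from certain types in characteristics $2$ and $3$, in each of which it is false. It follows that infinite proper Moufang sets with nilpotent root groups are algebraic if they are linear in characteristic different from $2$ and $3$. We also show that in a dense subgroup of an anisotropic group every $BN$-pair, split or not, has $B$ dense. These results strengthen theorems of Abramenko--Zaremsky and Prasad.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

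Our starting point is the following converse to a theorem of Borel and Tits \cite{BT65}. It was conjectured by Caprace and Marquis \cite{CM} and established in \cite{Pr}.

\begin{prasad}
Let $G$ be a reductive $k$-group with no proper parabolic $k$-subgroup. Then $G(k)$ has no non-trivial split spherical $BN$-pair.
\end{prasad}

Algebraic groups are taken to be smooth and affine, and are identified with their points over an algebraically closed field $K$ of characteristic $p\geq0$. Reductive groups are connected. Density and closures refer to the Zariski topology. For a $BN$-pair $(B,N)$ we write $T=B\cap N$, and $(W,S)$ for the Coxeter system. We assume that $S$ is finite, but not that $W$ is; the pair is \emph{spherical} if $W$ is finite and \emph{trivial} if $S=\emptyset$. It is \emph{weakly split} if $B=UT$ for a nilpotent normal subgroup $U$ of $B$, and \emph{split} if moreover $U\cap T=1$ and $T=\bigcap_{w\in W}wBw\I$.

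If $G$ is reductive over $k$, then $G(k)^+$ denotes the group generated by the $k$-points of the unipotent radicals of the parabolic $k$-subgroups. Every group $H$ with $G(k)^+\leq H\leq G(k)$ has a \emph{standard} split spherical $BN$-pair $(H\cap P,H\cap N_G(A))$. Here $P$ is a minimal parabolic $k$-subgroup and $A\leq P$ is a maximal $k$-split torus.

For local and for perfect fields, Caprace and Marquis proved the theorem above up to finite index. Abramenko and Zaremsky \cite{AZ} passed to dense subgroups $H$ of $G$. They showed that a split spherical $BN$-pair of $H$ is trivial if $[H:B]<\infty$, or if $H$ consists of semisimple elements, or if $H$ has no non-trivial unipotent elements and $W$ has no factor of rank $1$. Prasad treats weakly split spherical $BN$-pairs in dense subgroups $H$ with $G(k)^+\leq H\leq G(k)$. He shows that they are trivial in the anisotropic case. In general he shows that $B$ is cut out by a parabolic $k$-subgroup provided that all panels are infinite, and that the pair is standard under further natural conditions \cite[Theorems~A and~B]{Pr}. He also allows quasi-reductive groups, which we do not consider.

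A complete converse to Borel--Tits should not assume that the field $k$ and the subgroup $G(k)^+$ are given. It should produce them from the $BN$-pair. Our first two theorems do this.

\begin{theorem}\label{parabolic_thm}
Let $G$ be a reductive group and $H$ a dense subgroup with a weakly split $BN$-pair $(B=UT,N)$. Then the $BN$-pair is spherical, $P:=\ov{B}Z(G)$ is a parabolic subgroup of $G$, $B=H\cap P$, and $H\cap R_u(P)$ is dense in $R_u(P)$. If $G$ is adjoint, then $U=H\cap R_u(P)$ and the $BN$-pair is split.
\end{theorem}

So if the pair is non-trivial, then $[H:B]=\infty$ and $H$ has non-trivial unipotent elements. This contains the three theorems of \cite{AZ}, with no restriction on the rank or on $W$.

Call a simple group \emph{exceptional for $p$} if $p=2$ and its type is $A_1$, $B_n$, $C_n$ or $F_4$, or if $p=3$ and its type is $G_2$.

\begin{theorem}\label{field_thm}
Let $G$ be an adjoint simple group that is not exceptional for $p$, and let $H$ be a dense subgroup with a non-trivial weakly split $BN$-pair. Then there are an infinite subfield $k$ of $K$ and a $k$-structure on $G$, both depending only on $H$, such that $G$ is $k$-isotropic,
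$$G(k)^+\leq H\leq G(k),$$
and the $BN$-pair is standard.
\end{theorem}

The conclusion fails for every excluded pair of type and characteristic; see Section~\ref{sec:conclusions}. In the anisotropic case we can do without a splitting altogether.

\begin{theorem}\label{aniso_thm}
Let $k$ be any field and $G$ a reductive $k$-group with no proper parabolic $k$-subgroup.
\begin{enumerate}
\item Every closed $k$-subgroup of $G$ that has a dense double coset contains $[G,G]$.
\item Let $H\leq G(k)$ be dense in $G$, and let $(B,N)$ be any $BN$-pair of $H$. Then $B$ is dense in $G$. In particular the pair is trivial if $B=UT$ for a virtually solvable normal subgroup $U$ of $B$.
\end{enumerate}
\end{theorem}

Non-trivial $BN$-pairs do occur here: for suitable rational quaternion division algebras $D$, the group $\SL_1(D)$ acts strongly transitively on trees \cite{AB07}.

Section~\ref{sec:nonspherical} deals with infinite Weyl groups. Theorems~\ref{parabolic_thm}, \ref{field_thm} and~\ref{aniso_thm} are proved in Sections~\ref{sec:parabolic}, \ref{sec:field} and~\ref{sec:aniso}. In Section~\ref{sec:conclusions} we apply the results to arbitrary linear groups and to Moufang sets, and say what is left open.

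For irreducible spherical type of rank at least $2$, the building of a weakly split $BN$-pair is known to be Moufang \cite{DHTV}, and such buildings are classified \cite{Ti,TW}. We do not use these results. There is no such classification in rank $1$; see \cite{BDS,Te}. Two steps in Section~\ref{sec:parabolic} follow Propositions~1 and~3 of \cite{Pr}, and the dimension count there is in the spirit of \cite[Proposition~4.1]{AZ}. Fields of definition of dense subgroups go back to Vinberg \cite{Vi} and Pink \cite{Pi}. The plan of recovering a field from a small unipotent subgroup is modelled on the work of Larsen and Pink \cite{LP} on finite groups.

\section{Non-spherical implies dense}\label{sec:nonspherical}

Let $H$ be a group with a $BN$-pair. Let $\D$ be its building, $C$ the chamber fixed by $B$, and $\delta$ the Weyl distance. We use the following facts from \cite[Chapters~5 and~6]{AB08}. The subgroups containing $B$ are the groups $H_J=BW_JB$ with $J\subseteq S$, and they are self-normalizing. Each panel has at least three chambers. The stabilizer of a chamber is transitive on the chambers at any given Weyl distance from it. Finally:
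\begin{equation}\label{between}
\parbox{0.85\textwidth}{If $\ell(ww')=\ell(w)+\ell(w')$, then $\delta(D,D'')=ww'$ if and only if some chamber $D'$ satisfies $\delta(D,D')=w$ and $\delta(D',D'')=w'$. This $D'$ is unique.}
\end{equation}

\begin{proposition}\label{nonspherical}
Let $H$ be a subgroup of a linear algebraic group, with a $BN$-pair $(B,N)$. If $W_J$ is infinite and irreducible, then $H_J\leq\ov{B}$. Consequently $W$ has a finite subgroup $W'$ such that $H\subseteq\bigcup_{w\in W'}Bw\ov{B}$.
\end{proposition}
\begin{proof}
Let $\gamma$ be the product of the elements of $J$ in some order, and let $n\in N$ represent $\gamma$. By Speyer's theorem \cite{Sp}, $\ell(\gamma^m)=m|J|$ for all $m\geq0$. Put $C_i=n^iC$, and for $i\leq j$ let $B_{i,j}$ be the group fixing $C_i$ and $C_j$. By \eqref{between} it fixes $C_l$ for $i\leq l\leq j$.

The closures $\ov{B_{0,m}}$ therefore decrease with $m$, and so are equal to a fixed group $M\leq\ov{B}$ for all large $m$. For such $m$ we have
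$$M=\ov{B_{0,m+1}}\leq\ov{B_{1,m+1}}=nMn\I.$$
Both sides have the same dimension and the same number of components, so $n$ normalizes $M$. In particular $B_{-m,0}\leq n^{-m}Mn^m=M$.

Let $b\in B$. By \eqref{between}, $\delta(C_{-m},bC_m)=\gamma^{2m}$, so some $x\in H$ fixes $C_{-m}$ and sends $C_m$ to $bC_m$. By the uniqueness in \eqref{between}, $x$ fixes $C_0$. Thus $x\in B_{-m,0}$ and $x\I b\in B_{0,m}$, and so $b\in M$.

It follows that $\ov{B}=M$ is normalized by $\langle B,n\rangle=H_J$. Then $H_J\cap\ov{B}$ is a normal subgroup of $H_J$ containing $B$, so it equals $H_J$. For the last assertion, take $W'$ to be the product of the finite irreducible factors of $W$.
\end{proof}

\section{Weakly split implies parabolic}\label{sec:parabolic}

This section contains the proof of Theorem~\ref{parabolic_thm}. The first lemma is known, and in arbitrary characteristic it is due to Brundan \cite{Br}. We include a short proof.

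\begin{lemma}\label{brundan}
Let $M$ be a reductive subgroup of a reductive group $G$. If $M$ has a dense double coset in $G$, then $M=G$.
\end{lemma}
\begin{proof}
The variety $G/M$ is affine \cite{Ri}, and $M$ has a dense orbit on it. Since invariants separate closed orbits, the base point is the only closed $M$-orbit.

Let $A$ be a maximal torus of $M$ and let $x\in N_G(A)$. The point $xM$ is fixed by $A$. Its orbit under a Borel subgroup of $M$ containing $A$ is thus an orbit of a unipotent group, and is closed. Hence its $M$-orbit is closed, and $x\in M$.

So $N_G(A)\leq M$. Then $Z_G(A)=A$ is a maximal torus of $G$, and $M$ and $G$ have the same Weyl group. They therefore have the same reflections and the same roots.
\end{proof}

For later use we allow outer automorphisms in the next statement.

\begin{proposition}\label{closure}
Let $G$ be adjoint semisimple, and let $H\leq\Aut(G)$ be such that $H\cap G$ is dense in $G$. If $(B=UT,N)$ is a weakly split $BN$-pair of $H$, then $P:=\ov{B}^0$ is parabolic in $G$ and $\ov{U}=R_u(P)$.
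\end{proposition}
\begin{proof}
Put $V=\ov{U}^0$, a connected nilpotent normal subgroup of $P$. We have $BwB=UwB$ for all $w$. By Proposition~\ref{nonspherical}, $H$ is covered by finitely many sets $VgP$. Hence $VgP$ is dense in $G$ for some $g\in G$.

The unique maximal torus of $V$ is normal, hence central, in $P$. Its centralizer in $G$ is then a reductive group with a dense double coset. By Lemma~\ref{brundan} this torus is central in $G$, so it is trivial. Thus $V\leq R_u(P)$. If $P_0$ is a Borel subgroup of $P$, we get
\begin{align*}
\dim G\leq\dim V+\dim P&\leq2\dim R_u(P)+\dim P/R_u(P)\\
&=2\dim R_u(P_0)+\rk P\leq\dim G.
\end{align*}
Equality holds throughout. So $P_0$ is a Borel subgroup of $G$, and $V=R_u(P)$.

It remains to show that any $u\in\ov{U}$ lies in $V$. The set of commutators $[u,x]$ with $x\in P$ is a connected subset of $\ov{U}$ containing $1$. So $u$ acts trivially on $P/V$. After multiplying $u$ by an element of $V$, we may assume that it normalizes a Levi subgroup $L$ of $P$, and then it centralizes $L$. In particular $u$ centralizes a maximal torus of $G$, and acts on each root group by a scalar. For the root groups in $V$ this scalar is $1$, because $\ov{U}$ is nilpotent. So $u$ is trivial on a Borel subgroup of $G$, and hence $u=1$.
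\end{proof}

\begin{lemma}\label{big_cell}
Let $G$ be adjoint semisimple and $H$ a dense subgroup with a weakly split $BN$-pair $(B=UT,N)$. Put $P=\ov{B}$ and $V=R_u(P)$. Then:
\begin{enumerate}
\item $P$ is parabolic, $B=H\cap P$, and $W$ is finite.
\item If $n\in N$ represents the longest element of $W$, then $P^-:=nPn\I$ is opposite to $P$.
\item Put $L=P\cap P^-$, $V^-=R_u(P^-)$ and $\Omega=V^-LV$. Then $U=H\cap V$ is dense in $V$, $T=H\cap L$ is dense in $L$, and $H\cap\Omega\subseteq V^-TV$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parabolic subgroups are self-normalizing. So Proposition~\ref{closure} shows that $P$ is parabolic and that $\ov{U}=V$.

Suppose that $H\cap P\neq B$. Then $H_{\{s\}}\leq P$ for some $s\in S$. The nilpotent group $V\cap H_{\{s\}}$ contains $U$ and $sUs\I$, so it acts $2$-transitively on the $s$-panel of $C$. The stabilizer of a chamber is then a maximal subgroup of a nilpotent group, so it is normal and fixes the whole panel. This is impossible, since the panel has at least three chambers. Hence $H\cap P=B$, and $W$ is finite by Proposition~\ref{nonspherical}.

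As $H=\bigcup_wUwB$, the set $VwP$ is dense for some $w\in W$. Consider any such $w$. We have $\dim V=\dim G/P$, so $V\cap wPw\I$ is finite. The groups $P$ and $wPw\I$ contain a common maximal torus, and this intersection is the product of the root groups it contains \cite[14.4]{Bo}. So it is trivial, and $wPw\I$ is opposite to $P$.

Suppose that $\ell(ws)>\ell(w)$ for some $s\in S$. The $s$-panel of $wC$ contains two further chambers, both at Weyl distance $ws$ from $C$. Some $u\in U$ sends one to the other, and $u$ fixes $wC$ by \eqref{between}. Then $1\neq u\in V\cap wPw\I$, a contradiction. So $w$ is the longest element. This proves (2), and it also shows that
$$H\cap VnP=UnB.$$

If $v\in H\cap V$, then $vnB=unB$ for some $u\in U$, and $u\I v\in V\cap P^-=1$. Hence $U=H\cap V$. Next, $T\leq L$ and $H\cap P=UT$, so $T=H\cap L$. This group is dense in $L$ because $B$ is dense in $P$. Finally $n^2\in T$, so $\Omega=n\I VnP$ and $H\cap\Omega=(n\I Un)TU$.
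\end{proof}

\begin{proof}[Proof of Theorem~\ref{parabolic_thm}]
If $G$ is adjoint, everything follows from Lemma~\ref{big_cell}. The pair is split because $U\cap T=1$ and $B\cap nBn\I=H\cap L=T$.

In general, $H\cap Z(G)$ normalizes $B$ and so lies in $B$. The $BN$-pair therefore descends, with the same Weyl group, to the image of $H$ in the adjoint group. The adjoint case shows that $W$ is finite, that $P=\ov{B}Z(G)$ is parabolic, that $B=H\cap P$, and that $\ov{U}Z(G)=R_u(P)Z(G)$. The subgroup $[B,U]$ of $H$ is then dense in $[P,R_u(P)]=R_u(P)$.
\end{proof}

\section{Recovering the field}\label{sec:field}

We turn to Theorem~\ref{field_thm}. Throughout this section $G$ is adjoint, simple and not exceptional for $p$, and $H$ is a dense subgroup. Let $E$ be the $G$-submodule of $\g=\Lie(G)$ generated by the root spaces. The following lemma is well known (compare \cite[Section~1]{Pi}). It is the only place where the restriction on $p$ enters.

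\begin{lemma}\label{module}
The module $E$ is irreducible, and $G\to\GL(E)$ is a closed immersion.
\end{lemma}
\begin{proof}
Let $M$ be a non-zero submodule of $\g$. If $M$ contains a vector $X\neq0$ of weight zero, then $d\alpha(X)\neq0$ for some root $\alpha$, as $G$ is adjoint. Then $M$ contains $\Ad(x_\alpha(1))X-X=-d\alpha(X)X_\alpha$. So in any case $M$ contains a root vector, and hence all root vectors $X_\beta$ of some length.

If there are two root lengths, choose roots $\alpha,\beta$ with $X_\beta\in M$ and with $\alpha+\beta$ a root of the other length. The structure constant in $[X_\alpha,X_\beta]$ is $\pm1$ if $\beta$ is long. If $\beta$ is short it is $\pm2$, or $\pm3$ in type $G_2$. By hypothesis it is non-zero in $K$. Thus $E\subseteq M$, and $E$ is irreducible.

The map $G\to\GL(E)$ is injective since $G$ is simple. If its differential had a non-zero kernel, that kernel would contain $E$, so that $[E,E]=0$. But $[X_\alpha,X_\beta]\neq0$ for adjacent simple roots, and in type $A_1$ we have $[X_\alpha,X_{-\alpha}]\neq0$ because $p\neq2$.
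\end{proof}

We regard $G$ as a subgroup of $\GL(E)$. Let $\Lambda\subseteq\End(E)$ be the $\Z$-span of $H$. Let $\Lambda_0\subseteq K$ be the ring of scalars contained in $\Lambda$, and let $k$ be its field of fractions.

\begin{lemma}\label{form}
The ring $\Lambda_0$ is infinite, and $G$ has a $k$-structure with $H\leq G(k)$.
\end{lemma}
\begin{proof}
By Burnside's theorem $K\Lambda=\End(E)$. So $\Lambda$ is a prime ring with centre $\Lambda_0$, and as a ring of matrices it satisfies a polynomial identity. Posner's theorem \cite[Theorem~1.7.9]{Ro} says that such a ring becomes a finite-dimensional central simple algebra when the non-zero central elements are inverted. So $k\Lambda$ is central simple over $k$, and the surjection $k\Lambda\otimes_kK\to\End(E)$ is an isomorphism.

This gives a $k$-structure on $\GL(E)$ for which $H$ consists of $k$-points. Its closure $G$ is then defined over $k$. As $H$ is infinite, so are $k$ and $\Lambda_0$.
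\end{proof}

We will twice use the following remark. Let $Y$ be a $k$-group with a $k$-action of $\GL_1$. Suppose that over $K$ it is a vector group on which $t$ acts as $t^d$, with $d>0$. The linear forms on $Y$ are then exactly the regular functions that are homogeneous of degree $d$. So the linear structure is defined over $k$, and it is preserved by all automorphisms commuting with $\GL_1$. It identifies $Y$ with $\Lie(Y)$.

\begin{lemma}\label{generation}
Suppose that $G$ is $k$-isotropic. Let $a$ be the highest relative root for a maximal $k$-split torus and some ordering, and let $V_a$ be its root group. If $V_a(k)\leq H$, then $G(k)^+\leq H$.
\end{lemma}
\begin{proof}
Let $\mu=a^\vee$. Let $Q$ be the parabolic $k$-subgroup defined by $\mu$, and put $Y=R_u(Q)$. Since $a$ is the highest root, $\langle b,\mu\rangle\in\{0,\pm1\}$ for all relative roots $b\neq\pm a$. So $V_a$ is normal in $Q$ and central in $Y$, and $Y/V_a$ is a vector group on which $\mu(t)$ acts as $t$.

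By \cite[7.2]{BT65} there is a $k$-homomorphism $\SL_2\to G$ that maps the two standard unipotent subgroups into $V_{\pm a}$ and restricts to $\mu$ on the diagonal. Hence $\langle V_a(k),V_{-a}(k)\rangle$ contains $\mu(k^\times)$, and an element $n_a$ that conjugates $\mu$ to $\mu\I$ and $V_a$ to $V_{-a}$.

The set $Yn_aQ$ is open in $G$, and its $k$-points are $Y(k)n_aQ(k)$. Therefore
$$\mathcal{Y}=\{y\in Y(k)\mid H\cap yn_aQ(k)\neq\emptyset\}$$
is dense in $Y$. For $y\in\mathcal{Y}$, the group $H$ contains $yV_{-a}(k)y\I$ as well as $V_a(k)=yV_a(k)y\I$. So it contains $yn_ay\I$ and $y\mu(k^\times)y\I$. Conjugating $H$ by an element of $Y(k)$, we may assume that $1\in\mathcal{Y}$.

Now $y\mu(t)y\I\mu(t)\I\in H\cap Y$ for all $y\in\mathcal{Y}$ and $t\in k^\times$. Its image in $Y/V_a$ is $1-t$ times the image of $y$. So the image of $H\cap Y$ in $(Y/V_a)(k)$ is a dense subgroup. It is stable under $k^\times$, hence is a $k$-subspace, and so it is everything. Thus $H$ contains $Y(k)$ and $n_aY(k)n_a\I$. These are the $k$-points of the unipotent radicals of two opposite proper parabolic $k$-subgroups, and they generate $G(k)^+$ \cite[6.2(v)]{BT73}.
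\end{proof}

Now let $(B=UT,N)$ be a non-trivial weakly split $BN$-pair of $H$, and keep the notation of Lemma~\ref{big_cell}. Then $P\neq G$. The groups $P$ and $L$ are closures of subgroups of $H$, so they are defined over $k$. Choose a cocharacter $\la$ over $k$ that defines $P$ and has centralizer $L$. In particular $G$ is $k$-isotropic.

Let $d>0$ be the largest weight of $\la$ on $\g$, and let $E_d\subseteq E$ be its weight space. The root groups of weight $d$ generate a central $k$-subgroup $Z$ of $V$. By the remark above, there is an $L$-equivariant $k$-isomorphism $e:E_d\to Z$.

\begin{proposition}\label{centre}
We have $Z(k)\leq H$.
\end{proposition}
\begin{proof}
By Smith's theorem \cite{Sm}, the fixed space of $V$ in the irreducible module $E$ is $E_d$, and the representation $\rho$ of $L$ on $E_d$ is irreducible. Likewise the fixed space of $V^-$ is the lowest weight space $E_{-d}$, so $nE_d=E_{-d}$.

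The centre of $V$ is a product of root groups, whose Lie algebras are fixed by $V$. So this centre is $Z$. The centre of the nilpotent group $U$ is non-trivial, and it centralizes $V$ by density. Hence
$$\Gamma:=e\I(H\cap Z)\neq0.$$
This additive group is a module over the subring $R$ of $\End(E_d)$ generated by $\rho(T)$. We will show that $R$ contains $k$.

Let $\pi:E\to E_d$ be the projection along the other weight spaces of $\la$. For $x\in\End(E)$ put $\psi(x)=\pi\circ x|_{E_d}$. The map $\psi$ is $K$-linear, and $\psi(n)=0$. Also $\psi(v^-lv)=\rho(l)$ for $v^-\in V^-$, $l\in L$ and $v\in V$. By Lemma~\ref{big_cell}(3),
\begin{equation}\label{unit}
\psi(H\cap\Omega)\subseteq\rho(T)\subseteq R^\times.
\end{equation}

We first check that $\Lambda_0\subseteq R$. Write $c\in\Lambda_0$ as $\sum m_ih_i$ with $m_i\in\Z$ and $h_i\in H$. By density there is $h\in H\cap\Omega$ such that all $h_ih$ lie in the open set $\Omega$. Then $c\,\psi(h)=\sum m_i\psi(h_ih)\in R$, and so $c\in R$ by \eqref{unit}.

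Next we invert the elements of $\Lambda_0$. Fix $0\neq z\in\Gamma$. The normal closure of $e(z)$ in $H$ is dense in the simple group $G$. So there are $h_1,\dots,h_r\in H$ and signs $\epsilon_j$ such that the morphism
$$g(t)=n\prod_{j=1}^rh_j\,e(\epsilon_jtz)\,h_j\I\qquad(t\in K)$$
satisfies $g(1)\in\Omega$. Then $g(t)\in\Omega$ for all but finitely many $t$. Moreover $g(\Lambda_0)\subseteq H$, because $\Lambda_0z\subseteq\Gamma$. Since $\psi(g(0))=\psi(n)=0$, we can write
$$\psi(g(t))=\sum_{j\geq1}t^ja_j\qquad\text{with }a_j\in\End(E_d).$$
By \eqref{unit} this polynomial takes values in $R$ at infinitely many points of $\Lambda_0$. By interpolation all $a_j$ lie in $kR$. Choose $0\neq c_0\in\Lambda_0$ with $c_0a_j\in R$ for all $j$.

Given $0\neq c\in\Lambda_0$, pick $t$ in the infinite set $cc_0\Lambda_0$ with $g(t)\in\Omega$. Then $\psi(g(t))$ lies in $cR$, and it is a unit of $R$ by \eqref{unit}. Hence $c\I\in R$, which proves that $k\subseteq R$.

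So $\Gamma$ is a $k$-subspace of $E_d(k)$. Its $K$-span is stable under $T$, hence under $L$, and so equals $E_d$. It follows that $\Gamma=E_d(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{field_thm}]
Choose a maximal $k$-split torus $A$ containing the image of $\la$, and order the relative roots so that $\la$ is dominant. The highest root $a$ has $\langle a,\la\rangle=d$, so $V_a\leq Z$. Proposition~\ref{centre} and Lemma~\ref{generation} give $G(k)^+\leq H\leq G(k)$.

We show next that $P$ is a minimal parabolic $k$-subgroup. The group $N$ normalizes $\ov{T}=L$, and $H=UNB$. Therefore $P\cap hPh\I$ contains a Levi subgroup of $P$ for every $h\in H$.

Let $b$ and $c$ be simple relative roots with $\langle b,\la\rangle>0$ and $\langle c,\la\rangle=0$. Let $h\in G(k)^+$ represent the reflection $s_b$. Then $\Lie(P)\cap\Lie(hPh\I)$ maps $A$-equivariantly onto $\Lie(P/V)$. So $-c$ is a weight of $A$ on $\Lie(hPh\I)$, which means that
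$$0\leq\langle s_b(-c),\la\rangle=\langle c,b^\vee\rangle\langle b,\la\rangle.$$
Hence $b$ and $c$ are orthogonal. The relative root system is irreducible and $\la$ is non-trivial, so there is no such $c$. Thus $P$ is minimal and $L=Z_G(A)$.

Finally, $A$ is the maximal $k$-split central torus of $L$, so $N\leq H\cap N_G(A)$. Conversely, any $x\in H\cap N_G(A)$ lies in $Bn'B$ for some $n'\in N$. The relative Bruhat decomposition gives $x\in n'L$, and so $x\in n'T\subseteq N$.
\end{proof}

\section{Anisotropic groups and BN-pairs with no splitting}\label{sec:aniso}

Here we prove Theorem~\ref{aniso_thm}. The difficulty lies with imperfect fields, over which an anisotropic group can have non-reductive $k$-subgroups. Three families of groups need separate arguments, and for two of them we use the next lemma. A vector in a module is \emph{unstable} if the closure of its orbit contains $0$.

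\begin{lemma}\label{unstable}
Every vector is unstable in each of the following modules, and in their duals:
\begin{enumerate}
\item $K^m$ for $\SL_m$ with $m\geq2$; $\bigwedge^2K^m$ for $\SL_m$ with $m\geq3$ odd; and $K^4\otimes K^2$ for $\SL_4\times\SL_2$;
\item $K^2\otimes\bigwedge^2K^5$ for $\SL_2\times\SL_5$;
\item the half-spin modules in type $D_5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each dual is a twist of the module by an automorphism, so we need only treat one of the two.

In (1) the vector lies in $F$, $\bigwedge^2F$ or $F\otimes K^2$, where $F$ is a hyperplane of the natural module. A cocharacter with weight $1$ on $F$ contracts it to $0$.

In (2) view the vector as a pair of alternating forms $\omega_1,\omega_2$ on $K^5$. Choose $v_i\neq0$ in the radical of $\omega_i$. If $v_1$ and $v_2$ are dependent, argue as in (1). Otherwise there is a vector $v_3$, independent of them, with $\omega_2(v_1,v_3)=\omega_1(v_2,v_3)=0$. Both forms vanish on the span of $v_1,v_2,v_3$. They are contracted to $0$ by the cocharacter with weight $2$ on this span and weight $-3$ on a complement.

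In (3) write the module as $K\oplus\bigwedge^2K^5\oplus\bigwedge^4K^5$, and take a non-zero vector. Using the Weyl group, make its first component non-zero. Using the root elements $1+t\,e_i\wedge e_j$, make the second component zero. Using $\SL_5$, make the third a multiple of a weight vector. We are left with at most the two weights $\frac12(-1,-1,-1,-1,-1)$ and $\frac12(1,1,1,1,-1)$. They have the same last coordinate, so a cocharacter contracts the vector to $0$.
\end{proof}

\begin{proposition}\label{simple_case}
Let $G$ be an absolutely simple adjoint $k$-group that is anisotropic over $k$. If a connected $k$-subgroup $P$ has a dense double coset, then $P=G$.
\end{proposition}
\begin{proof}
Suppose that $P\neq G$. By Lemma~\ref{brundan}, $R_u(P)\neq1$. Let $k'$ be the perfect closure of $k$, and let $\mathcal{Q}$ be the set of proper parabolic $k'$-subgroups of $G$ containing $P$. Over a perfect field, the normalizer of a non-trivial connected unipotent subgroup lies in a proper parabolic subgroup defined over that field \cite{BT71}. So $\mathcal{Q}\neq\emptyset$.

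A maximal $k$-torus of $P$ is anisotropic over $k$, and hence over $k'$. Therefore $P$ has no non-trivial characters over $k'$. We claim that
\begin{equation}\label{opposite}
\text{no two members of $\mathcal{Q}$, equal or not, have opposite types.}
\end{equation}
For $Q\in\mathcal{Q}$ let $\chi_Q$ be the determinant of $Q$ on $\Lie(R_u(Q))$. This character is defined over $k'$, so it is trivial on $P$. Let $M$ be the irreducible $G$-module with highest weight $\chi_Q$. It contains a vector $v\neq0$ on which $Q$ acts by $\chi_Q$. If $Q'\in\mathcal{Q}$ has the opposite type, then $M^*$ contains a vector $v'\neq0$ on which $Q'$ acts by $\chi_{Q'}$. The function $g\mapsto\langle v',gv\rangle$ is constant on the double cosets of $P$. It is not constant on $G$, since $M$ is irreducible and non-trivial. This proves \eqref{opposite}.

The type of a parabolic $k'$-subgroup is stable under the Galois action on the Dynkin diagram. By \eqref{opposite}, the opposition involution is non-trivial and is not induced by this action. So $G$ is an inner form of type $A_m$ with $m\geq2$, of type $D_m$ with $m\geq5$ odd, or of type $E_6$.

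In type $A_m$ we have $G=\PGL_1(D)$ for a central division algebra $D$ over $k$. The preimage of $P$ in $\GL_1(D)$ spans a subalgebra of $D\otimes_kK$ that is defined over $k$. It thus comes from a division subalgebra $D'$ of $D$. As $P$ lies in a proper parabolic subgroup, $D'\neq D$. Hence
$$2\dim P\leq2(\dim_kD'-1)\leq\dim_kD-2<\dim G,$$
a contradiction.

In the remaining types, choose a minimal $Q\in\mathcal{Q}$ and a Levi $k'$-subgroup $L$ of $Q$. Let $\tau$ be the set of simple roots not in $L$. Since $G$ is inner, $Z(L)^0$ is split over $k'$. For the same reason, the maximal parabolic subgroup $Q_i\geq Q$ of type $i\in\tau$ belongs to $\mathcal{Q}$. Put $\q_i=\Lie(Q_i)$.

We claim that $P$ fixes a non-zero vector of $\g/\q_i$. Consider the $k$-variety of parabolic subgroups of type $i$. The fixed point scheme of $P$ on it is defined over $k$, and its tangent space at $Q_i$ is $(\g/\q_i)^P$. If this space were zero, $Q_i$ would be an \'etale point of that scheme. It would then be defined over a separable extension of $k$ as well as over $k'$, and hence over $k$. This contradicts anisotropy, and proves the claim. The fixed space is defined over $k'$, so we may take the vector to be $k'$-rational.

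The module $\g/\q_i$ has a $Q$-stable filtration over $k'$ whose quotients are the weight spaces of $Z(L)^0$, with $R_u(Q)$ acting trivially on each. So the image $P'$ of $P$ in $L=Q/R_u(Q)$ fixes a non-zero $k'$-rational vector $x$ in one of these weight spaces. Also $P'\leq[L,L]$, because $P$ has no non-trivial characters over $k'$.

By \eqref{opposite}, $\tau$ is disjoint from its opposite. In Bourbaki's numbering, and up to the diagram automorphism, this leaves the five cases below. In each case we choose $i$ and list the weight spaces of $Z(L)^0$ in $\g/\q_i$ as $[L,L]$-modules, up to duality. They are read off by sorting the roots according to their coefficients at $\tau$.
$$
\begin{array}{c|c|c|c|l}
G&\tau&i&[L,L]&\text{weight spaces}\\\hline
D_m&\{m\}&m&A_{m-1}&\bigwedge^2K^m\\
E_6&\{1\}&1&D_5&\text{half-spin}\\
E_6&\{3\}&3&A_1A_4&K^2\otimes\bigwedge^2K^5,\ K^5\\
E_6&\{1,3\}&3&A_4&\bigwedge^2K^5,\ \bigwedge^2K^5,\ K^5\\
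E_6&\{1,5\}&1&A_3A_1&K^4,\ K^4\otimes K^2,\ K^4
\end{array}
$$
By Lemma~\ref{unstable}, $x$ is unstable for $[L,L]$. Kempf's theorem \cite[3.5 and~4.2]{Ke} says that, for a semisimple group over a perfect field, the stabilizer of a non-zero unstable rational vector lies in a proper parabolic subgroup defined over that field. So $P'$ lies in a proper parabolic $k'$-subgroup of $L$. This contradicts the minimality of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aniso_thm}]
(1) We may assume that the subgroup $P$ is connected and that $G$ is adjoint, and we must show that $P=G$. Now $G$ is a product of Weil restrictions of anisotropic absolutely simple groups over finite separable extensions of $k$. By Proposition~\ref{simple_case}, applied over these extensions, $P$ projects onto every simple factor of $G$ over $K$. So $R_u(P)$ projects trivially to every factor, and $P$ is reductive. Lemma~\ref{brundan} gives $P=G$.

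(2) The group $\ov{B}$ is defined over $k$, and by Proposition~\ref{nonspherical} finitely many of its double cosets cover $H$. One of them is dense, so $\ov{B}\geq[G,G]$ by (1). Then $H\cap\ov{B}$ is a normal subgroup of $H$ containing $B$. It therefore equals $H$, and $B$ is dense.

If $U$ is virtually solvable and normal in $B$, then $\ov{U}$ is virtually solvable and normal in $G$, hence central. If also $B=UT$, then $N$ normalizes $B$, and the $BN$-pair is trivial.
\end{proof}

\section{Linear groups, and some conclusions}\label{sec:conclusions}

Theorem~\ref{field_thm} can be applied to a linear group without knowing its Zariski closure. For a weakly split $BN$-pair of $H$, write $H^\dagger$ for the normal closure of $U$.

\begin{corollary}\label{linear_cor}
Let $H$ be an infinite linear group over a field of characteristic different from $2$ and $3$. Suppose that $H$ has a weakly split $BN$-pair of irreducible type, and acts faithfully on its building $\D$. Then one of the following holds.
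\begin{enumerate}
\item The rank is $1$, and $H$ has an abelian normal subgroup acting simply transitively on the chambers.
\item There are an infinite field $k$ and an isotropic absolutely simple adjoint $k$-group $G_1$ with $H^\dagger\cong G_1(k)^+$, and $\D$ is equivariantly isomorphic to the building of $G_1$ over $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since the type is irreducible and the action is faithful, every non-trivial normal subgroup of $H$ is transitive on the chambers \cite[Lemma~6.61]{AB08}. In particular it is infinite.

Suppose that some such subgroup $M$ is abelian. Then it is simply transitive, and $H_{\{s\}}=(M\cap H_{\{s\}})B$ for all $s\in S$. It follows that $H_{\{s\}}H_{\{t\}}=H_{\{t\}}H_{\{s\}}$, and so $st=ts$, for all $s,t\in S$. Thus (1) holds.

Otherwise $H$ has no non-trivial virtually solvable normal subgroup. Let $G$ be the adjoint semisimple quotient of $\ov{H}^0$ by its radical and centre. The kernel of $\ov{H}\to\Aut(G)$ has solvable identity component. So $H$ embeds in $\Aut(G)$, and $H_0:=H\cap G$ is dense in $G$. By Proposition~\ref{closure}, $H^\dagger\leq H_0$. Also $H=H^\dagger B=H^\dagger T$. Hence $(B\cap H_0,N\cap H_0)$ is a weakly split $BN$-pair of $H_0$, with the same $U$, the same $H^\dagger$ and the same building.

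The closure of $B\cap H_0$ is a proper parabolic subgroup of $G$. Choose a simple factor $G_1$ of $G$ in which its image is proper. The kernel of $H_0\to G_1$ cannot be transitive on the chambers, since $B\cap H_0$ would then have dense image in $G_1$. So this kernel is trivial. Theorem~\ref{field_thm}, applied to $H_0\leq G_1$, gives (2).
\end{proof}

A Moufang set with nilpotent root groups amounts to a faithful split $BN$-pair of rank $1$ in a group $H=H^\dagger$, its little projective group. It is \emph{proper} if $H$ is not sharply $2$-transitive. In case (1) above, $MU$ is a sharply $2$-transitive normal subgroup containing $U$, so it equals $H$. We obtain the following.

\begin{corollary}\label{moufang_cor}
Let an infinite proper Moufang set have nilpotent root groups, and suppose that its little projective group is linear over a field of characteristic different from $2$ and $3$. Then it is the Moufang set of an absolutely simple algebraic group of relative rank $1$.\qed
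\end{corollary}

The list of exceptions in Theorem~\ref{field_thm} cannot be shortened. In types $B_n$, $C_n$, $F_4$ and $G_2$, take Tits' mixed group for a pair of fields $F^p\subseteq F_0\subsetneq F$ \cite[10.3.2]{Ti}. It is dense, and it has a split $BN$-pair whose rank is that of $G$. Its long root groups are parametrized by $F_0$ and its short root groups by $F$. If the theorem held, $G$ would be $k$-split and both $F_0$ and $F$ would be one-dimensional over $k$, forcing $F_0=k=F$.

In type $A_1$ we use an example of Timmesfeld \cite{Tim}. Let $F=\mathbb{F}_2(s,t)$ and $X=F^2+F^2s+F^2t$. The set $X\setminus\{0\}$ is closed under inversion. So the translations by $X$ and the map $x\mapsto x\I$ generate a dense subgroup of $\PGL_2$ that acts on $X\cup\{\infty\}$. This action gives a split $BN$-pair with $U\cong X$. The theorem would force $X=k$, but $X$ is not a field.

Two problems remain open here. When $G$ is exceptional for $p$, Theorem~\ref{parabolic_thm} still applies, but we have not classified the groups $H$. An answer would have to include the examples just given and the groups of Suzuki and Ree. Also, outside the anisotropic case we do not know whether $U$ may be taken solvable instead of nilpotent. The dimension count in Proposition~\ref{closure} does not suffice for this. Indeed, the stabilizer in $\PGL_3$ of two points of the plane is solvable and has a dense double coset, but is not parabolic.

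\begin{thebibliography}{DHTV}

\bibitem[AB07]{AB07} P.~Abramenko and K.~S.~Brown, \emph{Transitivity properties for group actions on buildings}, J. Group Theory \textbf{10} (2007), 267--277.

\bibitem[AB08]{AB08} P.~Abramenko and K.~S.~Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[AZ]{AZ} P.~Abramenko and M.~C.~B.~Zaremsky, \emph{Some reductive anisotropic groups that admit no non-trivial split spherical BN-pairs}, arXiv:1108.4913.

\bibitem[BDS]{BDS} L.~Boelaert, T.~De Medts and A.~Stavrova, \emph{Moufang sets and structurable division algebras}, Mem. Amer. Math. Soc. \textbf{259} (2019); arXiv:1603.00780.

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[BT65]{BT65} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

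\bibitem[BT71]{BT71} A.~Borel and J.~Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs. I}, Invent. Math. \textbf{12} (1971), 95--104.

\bibitem[BT73]{BT73} A.~Borel and J.~Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. \textbf{97} (1973), 499--571.

\bibitem[Br]{Br} J.~Brundan, \emph{Double coset density in reductive algebraic groups}, J. Algebra \textbf{177} (1995), 755--767.

\bibitem[CM]{CM} P.-E.~Caprace and T.~Marquis, \emph{Can an anisotropic reductive group admit a Tits system?}, Pure Appl. Math. Q. \textbf{7} (2011); arXiv:0908.2577.

\bibitem[DHTV]{DHTV} T.~De Medts, F.~Haot, K.~Tent and H.~Van Maldeghem, \emph{Split BN-pairs of rank at least 2 and the uniqueness of splittings}, J. Group Theory \textbf{8} (2005), 1--10.

\bibitem[Ke]{Ke} G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

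\bibitem[LP]{LP} M.~Larsen and R.~Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.

\bibitem[Pi]{Pi} R.~Pink, \emph{Compact subgroups of linear algebraic groups}, J. Algebra \textbf{206} (1998), 438--504.

\bibitem[Pr]{Pr} G.~Prasad, \emph{Weakly-split spherical Tits systems in quasi-reductive groups}, Amer. J. Math. \textbf{136} (2014); arXiv:1103.5970.

\bibitem[Ri]{Ri} R.~W.~Richardson, \emph{Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. \textbf{9} (1977), 38--41.

\bibitem[Ro]{Ro} L.~H.~Rowen, \emph{Polynomial Identities in Ring Theory}, Academic Press, 1980.

\bibitem[Sm]{Sm} S.~D.~Smith, \emph{Irreducible modules and parabolic subgroups}, J. Algebra \textbf{75} (1982), 286--289.

\bibitem[Sp]{Sp} D.~E.~Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1295--1302.

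\bibitem[Te]{Te} K.~Tent, \emph{From the Cherlin--Zilber Conjecture via sharply $2$-transitive groups to the Burnside problem}, arXiv:2606.18207.

\bibitem[Tim]{Tim} F.~G.~Timmesfeld, \emph{Abstract Root Subgroups and Simple Groups of Lie-Type}, Birkh\"auser, 2001.

\bibitem[Ti]{Ti} J.~Tits, \emph{Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Mathematics 386, Springer, 1974.

\bibitem[TW]{TW} J.~Tits and R.~M.~Weiss, \emph{Moufang Polygons}, Springer, 2002.

\bibitem[Vi]{Vi} \`E.~B.~Vinberg, \emph{Rings of definition of dense subgroups of semisimple linear groups}, Math. USSR Izv. \textbf{5} (1971), 45--55.

\end{thebibliography}

\end{document}
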